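\documentclass[a4paper]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Sharp error bounds for continuous approximations of piece-wise continuous systems of fractional order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The right-hand side of a piece-wise continuous system $D_*^qx=g+A(x)s(x)$, $0<q\le1$, is known to admit continuous approximations of any width $\eps$. We study the accuracy of the resulting trajectories. Oblique projections along the jumps of the vector field define a number $\kappa$ which does not depend on $q$. For sign nonlinearities with constant $A$, or with linearly independent jumps, the uniform error is $O(\eps)$ for all data if and only if $\kappa$ is finite everywhere. For constant $A$ and $g=g(t)$, the worst error is asymptotically $\kappa\eps$ for the cubic approximation and $\kappa\delta\ln(1/\delta)$ for the sigmoid with parameter $\delta$. Transversal crossings add local errors of the sharp order $\eps^q$. For $q<1$, convergence also holds when the numerical range of the matrix of jumps lies in a sector of half-angle $(1-q)\pi/2$, and this angle is optimal.
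\end{abstract}

\section{Introduction}

Fractional derivatives describe memory, while dry friction, relays and switching circuits give discontinuous vector fields. Models with both features are usually simulated after each jump has been replaced by a steep continuous function. Such a simulation is informative only if its trajectory is close to that of the discontinuous model.

We consider the Initial Value Problem (IVP)
\begin{equation}\label{ivp}
D_*^qx=g(t,x)+A(x)s(x),\qquad x(0)=x_0\in\R^n,\qquad t\in[0,T],
\end{equation}
where $D_*^q$ is Caputo's derivative of order $0<q\le1$, $A$ is an $n\times n$ matrix with columns $A_j$, and $s(x)=(s_1(x_1),\dots,s_n(x_n))^T$ has piece-wise constant components. Our standing hypothesis is:

\medskip
\noindent(\textbf{H1}) $g$ and $A$ are bounded and uniformly Lipschitz in $x$, $g$ is measurable in $t$, and each $s_j$ has finitely many jumps.
\medskip

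\noindent Locally Lipschitz data are reduced to (H1) by a cut-off away from the solution under study.

Danca \cite{dan} used Filippov's regularization \cite{fil} and Cellina's theorem to show that the right-hand side of \eqref{ivp} has local and global continuous approximations. For $s_j=\sgn$ he proposed, respectively,
\begin{align}
\tilde s(\xi)&=\frac{3\xi}{2\eps}-\frac{\xi^3}{2\eps^3}\ \text{ for }|\xi|\le\eps,\qquad \tilde s(\xi)=\sgn\xi\ \text{ for }|\xi|>\eps,\label{cub}\\
\tilde s(\xi)&=\frac{2}{1+e^{-\xi/\delta}}-1.\label{sig}
\end{align}
His theorems concern vector fields, not trajectories, and he left the comparison of \eqref{cub} with \eqref{sig} open. The method was later applied to chaos control \cite{dg}, and simulations in \cite{dfkc} favored \eqref{cub}. Implicit schemes were studied in \cite{gar}.

For $q<1$, uniqueness and stability are known for monotone problems and their Lipschitz perturbations \cite{gri,aka,ls}. In \eqref{ivp}, this requires every jump of the field to be attracting and normal to its switching plane. Stewart and Wendt \cite{sw} proved uniqueness for complementarity problems with convolution kernels that behave like $K_0t^{q-1}$, with a constant matrix $K_0$. The Filippov theory of \cite{pol} concerns first-order equations with bounded memory kernels. For $q=1$, boundary layers around a sliding motion are classical \cite{utk}. The idea closest to ours also belongs to $q=1$: Dupuis and Ishii \cite{di} proved Lipschitz continuity of the Skorokhod map by means of an invariant convex set, and Krej\v{c}\'{\i} and Vladimirov \cite{kv} derived it from a stability property of oblique projections.

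We prove an error bound for \eqref{ivp} which needs no monotonicity and allows state-dependent matrices, sliding on several planes, and crossings (Theorem \ref{t1}). Its condition for first-order accuracy is also necessary, and is the same for every $q$ (Theorem \ref{t2}, Corollary \ref{c1}). The sector of matrices for which convergence is guaranteed does depend on $q$, and we find its optimal angle (Theorem \ref{t3}).

As an example, take
\begin{equation}\label{rot}
D_*^qx=g(t)+\begin{pmatrix}-1&\lambda\\-\lambda&-1\end{pmatrix}\begin{pmatrix}\sgn x_1\\ \sgn x_2\end{pmatrix},\qquad\lambda>0.
\end{equation}
For $\lambda<1$ and every $q$, the worst error of \eqref{cub} is asymptotically $\frac{1+\lambda}{1-\lambda}\eps$. For $\lambda\ge1$ first-order accuracy fails, but the trajectories still converge if $\lambda<\cot(q\pi/2)$.

Section \ref{s2} contains the results and their proofs, and Section \ref{s3} applies them to three groups of systems.

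\section{Approximation of the solutions}\label{s2}

\noindent\textbf{Notation.} $|\cdot|$ is the maximum norm of $\R^n$ and $\|\cdot\|$ the supremum norm on $[0,T]$. Put $k(t)=t^{q-1}/\Gamma(q)$ for $t>0$, $k(t)=0$ otherwise, and $I^qf=k*f$, integrands being extended by zero. For bounded $f$, the function $I^qf$ is $q$-H\"older on $\R$ with constant $2\|f\|_\infty/\Gamma(1+q)$. Filippov's set $S_j(\xi)$ is the closed interval between $s_j(\xi-)$ and $s_j(\xi+)$, and $S(x)=\prod_jS_j(x_j)$.

\begin{definition}\label{d1}
A continuous function $y$ is an \emph{$\eps$-solution} of \eqref{ivp} if
\[
y=x_0+\eta+I^q[g(\cdot,y)+A(y)\tilde u],\qquad \|\eta\|\le\eps,
\]
for some measurable $\tilde u$ with $\tilde u_j(t)\in\bigcup_{|\xi-y_j(t)|\le\eps}S_j(\xi)$ a.e. A (Filippov) \emph{solution} is a $0$-solution.
\end{definition}

\begin{remark}\label{r1}
If the graphs of continuous functions $\tilde s_j$ lie within $\eps$ of those of $S_j$, then the trajectories of $D_*^qy=g+A\tilde s$, $y(0)=x_0$, are $C\eps$-solutions. Thus all the approximations of \cite{dan} are covered. For the sigmoid we always put
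\[
\eps=\delta\ln(1/\delta),
\]
so that $|\tilde s(\xi)-\sgn\xi|\le2\delta=o(\eps)$ for $|\xi|\ge\eps$. For autonomous $g$, freezing the integrand on steps of length $\Delta$ (the explicit fractional Euler method) gives a $C(\eps+\Delta^q)$-solution, by H\"older continuity. Solutions exist (cf.\ \cite{dfkc}): as $\eps\to0$, take a uniform limit point of the trajectories and a weak$^*$ limit point of the functions $\tilde u$.
\end{remark}

For $\xi\in\R^n$, let $J(\xi)$ be the set of $j$ such that $[s_j]:=s_j(\xi_j+)-s_j(\xi_j-)\ne0$ and $A_j\not\equiv0$. The \emph{jump vectors} at $\xi$ are
\[
d_j=(d_{1j},\dots,d_{nj})^T=[s_j]A_j(\xi),\qquad j\in J(\xi),
\]
and we put $B(\xi)=(-d_{ij})_{i,j\in J(\xi)}$.

\begin{definition}
If $d_{jj}\ge0$ for some $d_j\neq0$, let $\kappa(\xi)=\infty$. Otherwise, for each $d_j\ne0$, let
\[
P_j^\pm p=p-\frac{p_j\mp1}{d_{jj}}\,d_j
\]
be the projection along $d_j$ onto the plane $p_j=\pm1$. Let $\mathcal O$ be the orbit of $0$ under all finite compositions of these maps, including the identity, and let $\kappa(\xi)=\sup_{p\in\mathcal O}|p|$. The point $\xi$ is \emph{regular} if $\kappa(\xi)<\infty$ and either the $d_j$ are linearly independent or $A$ is constant.
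\end{definition}

Points with $J(\xi)=\emptyset$ are regular. Explicit tests for regularity are given in Section \ref{s3}.

\begin{definition}
A time $\tau\in(0,T)$ is a \emph{crossing time} of a solution $x$ if $J(x(\tau))=\{j\}$, $x_j$ has a nonzero left derivative at $\tau$, $g$ is Lipschitz in $(t,x)$ for $t$ near $\tau$, and either $d_{jj}>0$, or $d_{jj}=0$ and $q>1/2$.
\end{definition}

\subsection{Estimates for fractional integrals}

We use Gronwall's inequality in the following form, obtained by iteration. If $\varphi,\psi\ge0$ are bounded, $\alpha\ge0$ is constant and $\varphi\le\alpha+I^q\psi+LI^q\varphi$, then $\varphi\le C(L,q,T)(\alpha+I^q\psi)$.

The first lemma is known: see \cite{gom} for (a), while (b) is M.~Riesz's mean value inequality.

\begin{lemma}\label{l1}
Let $f$ be bounded and $z=I^qf$.

(a) If $V\in C^1(\R^n)$ is convex and $V(0)=0$, then $V(z)\le I^q[\nabla V(z)\cdot f]$.

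(b) If $|z|\le M$ on $[0,b]$ and $f=0$ after $b$, then $|z|\le M$ everywhere.
\end{lemma}

\begin{proof}
(a) The case $q=1$ is the chain rule. For $q<1$ and $f\in C_c^\infty(0,\infty)$, convexity gives
\[
D_*^q[V(z)](t)=\frac{q}{\Gamma(1-q)}\int_0^\infty\frac{V(z(t))-V(z(t-\sigma))}{\sigma^{1+q}}\,d\sigma\le\nabla V(z(t))\cdot f(t).
\]
Apply $I^q$, and pass to general $f$ by bounded a.e.\ approximation.

(b) Apply (a) to the squared Euclidean distance from $[-M,M]^n$, for which $\nabla V(z)\cdot f=0$.
\end{proof}

The next lemma explains why the order does not affect first-order accuracy.

\begin{lemma}\label{l2}
Let $d_j$, $j\in J$, and $\kappa$ be attached to some point, and let $b,\phi>0$. Consider all bounded measurable $\theta=(\theta_j)_{j\in J}$ for which $\omega=\sum_jd_jI^q\theta_j$ satisfies
\begin{equation}\label{con}
\theta_j\omega_j\ge-\phi|\theta_j|\quad\text{a.e. on }[0,b],\quad j\in J.
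\end{equation}
For every $q\in(0,1]$, the supremum of $\max_{[0,b]}|\omega|$ over these $\theta$ equals $\kappa\phi$.
\end{lemma}

\begin{proof}
The supremum is proportional to $\phi$.

\emph{Upper bound.} Let $\kappa<\infty$. Following the idea of \cite{di}, we use the closed convex hull $K$ of $\mathcal O$, which is invariant under the affine maps $P_j^\pm$. It suffices to show that $\omega(t)\in K$ when $\phi<1$.

Let $V=\frac12\dist(\cdot,K)^2$, with the Euclidean distance. Then $\nabla V(\omega)=\omega-p$, where $p$ is the point of $K$ nearest to $\omega$. Since $P_j^\pm p\in K$ and $d_{jj}<0$ whenever $d_j\ne0$, we have
\[
(p_j\mp1)\,\nabla V(\omega)\cdot d_j\le0\qquad\text{for both signs.}
\]
Suppose that $\dist(\omega,K)<1-\phi$. If $\theta_j>0$, then \eqref{con} gives $p_j>-1$, so $\nabla V(\omega)\cdot d_j\le0$. If $\theta_j<0$, then $p_j<1$, so $\nabla V(\omega)\cdot d_j\ge0$. Hence $\nabla V(\omega)\cdot\sum_jd_j\theta_j\le0$. By Lemma \ref{l1}(a), $V(\omega)=0$ up to the first time at which the distance reaches $1-\phi$. By continuity there is no such time.

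\emph{Lower bound.} If $d_j\ne0$ and $d_{jj}\ge0$, take for $\theta_j$ a large positive constant and let the other components vanish. Otherwise, it suffices to prove the following claim. For $p\in\mathcal O$ and $\beta>0$, there are $t_p<b$ and a step function $\theta$, vanishing after $t_p$, such that \eqref{con} holds with $\phi=1+\beta$ and $|\omega(t_p)-p|\le\beta$.

The claim is trivial for $p=0$. Assume it for $p$, and let $p'=P_j^\pm p=p+cd_j$. Take the function $\theta$ belonging to $p$ and $\beta/2$, and add to $\theta_j$ the pulse $c\,\Gamma(1+q)h^{-q}$ on $(t_p,t_p+h]$. On this interval the pulse adds $c((t-t_p)/h)^qd_j$ to the former $\omega$, which is continuous. So, for small $h$, the new $\omega$ follows the segment from $p$ to $p'$ within $\beta$. Along this segment the $j$th coordinate decreases to $\pm1$ if $c>0$, and increases to $\pm1$ if $c<0$. Hence \eqref{con} holds with $\phi=1+\beta$, and the claim follows by induction.
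\end{proof}

To freeze a state-dependent matrix we need a commutator estimate. The difficulty is that the H\"older exponent of $A(x(t))$ only equals the order $q$.

\begin{lemma}\label{l3}
Let $x=x_0+I^q\mu$ with $\mu\in L^\infty(0,T)$, and let $m=\Phi\circ x$ with $\Phi$ Lipschitz. There is $C$ such that, for $0\le a<t\le T$ and every bounded $\theta$ vanishing before $a$,
\[
|I^q[m\theta](t)-m(t)I^q\theta(t)|\le C(t-a)^q\max_{[a,t]}|I^q\theta|.
\]
\end{lemma}

\begin{proof}
For $q=1$, integrate by parts. Let $q<1$. For an interval $E$ put
\[
[m]_E^2=\iint_{E\times E}\frac{|m(\sigma)-m(\sigma')|^2}{|\sigma-\sigma'|^{1+2q}}\,d\sigma\,d\sigma'.
\]
Split $\mu=\mu_1+\mu_2$, where $\mu_1$ is the restriction of $\mu$ to the concentric interval of length $3|E|$. Plancherel's theorem gives $[I^q\mu_1]_\R^2\le C\|\mu_1\|_{L^2}^2\le C|E|$. The derivative of $I^q\mu_2$ is at most $C|E|^{q-1}$ on $E$, so $[I^q\mu_2]_E^2\le C|E|$. Therefore $[m]_E^2\le C|E|$. Since $m$ is also $q$-H\"older, the functions
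\[
M_r(\sigma)=r^{-q}\big(m(t-r\sigma)-m(t)\big),\qquad r>0,
\]
are bounded in $H^q(0,3)$, uniformly in $r$ and $t$.

Choose $\varphi\in C_c^\infty(\frac12,2)$ with $\sum_{r\in2^{\mathbb Z}}\varphi(\sigma/r)=1$ for $\sigma>0$. The functions $\Psi_r=\varphi kM_r$ are bounded in $H^q(\R)$. Hence their derivatives $G_r$ of order $q$, defined by the Fourier multiplier $(i\zeta)^q$, are bounded in $L^2$. They vanish for $\sigma<1/2$, and for $\sigma>3$
\[
G_r(\sigma)=-\frac{q}{\Gamma(1-q)}\int\Psi_r(\sigma')(\sigma-\sigma')^{-1-q}d\sigma'=O(\sigma^{-1-q}).
\]
Thus $\|G_r\|_{L^1}\le C$ and $\Psi_r=k*G_r$. After rescaling,
\[
\varphi(\sigma/r)k(\sigma)\big(m(t-\sigma)-m(t)\big)=(k*g_r)(\sigma),\qquad g_r=r^{q-1}G_r(\cdot/r),
\]
and $\|g_r\|_{L^1}\le Cr^q$. The commutator is the sum of $(g_r*I^q\theta)(t)$ over the dyadic numbers $r<2(t-a)$. Summing the geometric series proves the lemma.
\end{proof}

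\subsection{Approximation of first order}

\begin{theorem}\label{t1}
Let $x$ be a solution such that, for each $t\in[0,T]$, either $x(t)$ is regular or $t$ is a crossing time. Then there are finitely many crossing times $\tau_1,\dots,\tau_N$, and there is $C$ such that every $\eps$-solution $y$, $0<\eps\le1$, satisfies
\begin{equation}\label{main}
|y(t)-x(t)|\le C\eps\Big(1+\sum_{i=1}^N(\eps+|t-\tau_i|)^{q-1}\Big),\qquad t\in[0,T].
\end{equation}
In particular, $x$ is the only solution. The error is $O(\eps)$ in $L^1$ and $O(\eps^q)$ uniformly, and it is $O(\eps)$ uniformly if $N=0$.
\end{theorem}

No assumption is made on how often $x$ enters or leaves the switching planes at regular points.

\begin{proof}
All $\eps$-solutions are uniformly bounded, so we may take $\eps$ small. Let $u$ and $\tilde u$ be the selections belonging to $x$ and $y$. Then
\[
w:=y-\eta-x=I^qf,\qquad f=r+A(x)(\tilde u-u),\qquad |r|\le C_0(|w|+\eps),\qquad |f|\le C_0 .
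\]

\emph{Step 1: windows.} We work on windows $[a,b]\subset[\tau-\ell,\tau+\ell]\cap[0,T]$, with indicator $\chi$. Constants $C_0$ depend only on the data, $x$ and $\tau$, and they determine how small $\ell$ must be. Constants $C$ may also depend on the partition and on the preceding windows. We propagate the following bound on the memory term, which is trivial for $a=0$:
\begin{equation}\label{mem}
h_a:=I^q[f1_{[0,a]}]\quad\text{satisfies}\quad|h_a|\le C\eps\ \text{ on }[a,T].
\end{equation}
Assume \eqref{mem}. By H\"older continuity, $x$ and $y$ stay within $C_0\ell^q+C\eps$ of $x(\tau)$ on the window. For small $\ell$ and $\eps$, only the jumps in $J=J(x(\tau))$ therefore matter, and
\begin{equation}\label{dec}
f\chi=r\chi+\sum_{j\in J}m_j\theta_j,\qquad m_j=[s_j]A_j(x(\cdot)),\qquad\theta_j=\chi\,\frac{\tilde u_j-u_j}{[s_j]}\in[-1,1].
\end{equation}
Here $m_j(\tau)=d_j$. If $\theta_j(t)>0$, then $y_j(t)\ge x_j(\tau)-\eps$ and $x_j(t)\le x_j(\tau)$. The case $\theta_j(t)<0$ is symmetric. Hence
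\begin{equation}\label{sign}
\theta_jw_j\ge-2\eps|\theta_j|.
\end{equation}

\emph{Step 2: $x(\tau)$ is regular.} Put $\omega=\sum_jd_jI^q\theta_j$, $\Omega=\max_{[a,b]}|\omega|$ and $E=\max_{[a,b]}|w-\omega|$. On the window,
\[
w-\omega=h_a+I^q[r\chi]+\sum_jI^q[(m_j-d_j)\theta_j].
\]
The last sum vanishes if $A$ is constant. If the $d_j$ are independent, then $|I^q\theta_j|\le C_0\Omega$, and the sum is at most $C_0\ell^q\Omega$ by Lemma \ref{l3} and the bound $|m_j-d_j|\le C_0\ell^q$. Using also \eqref{sign} and Lemma \ref{l2}, we obtain
\[
E\le C\eps+C_0\ell^q(E+\Omega),\qquad\Omega\le\kappa(x(\tau))(2\eps+E).
\]
For small $\ell$ this gives $|w|\le C\eps$ on $[a,b]$. Lemma \ref{l1}(b) extends the bound on $I^q[f\chi]=w-h_a$ beyond the window. So \eqref{mem} holds at $b$.

\emph{Step 3: $\tau$ is a crossing time.} Translating and, if necessary, reflecting the $j$th coordinate does not change $d_{jj}$. We may thus assume $x_j(\tau)=0$ and $\dot x_j(\tau-)>0$. On some interval $[a_0,\tau]$, $u$ may be taken to be a constant $\bar u$. Let $\bar x$ be the continuation of $x|_{[0,\tau]}$ that keeps this constant:
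\[
\bar x=\psi+I^q[1_{t>a_0}F(\cdot,\bar x)],\qquad F=g+A\bar u .
\]
The history $\psi$ is smooth for $t>a_0$, with $|\dot\psi|\le C_0(t-a_0)^{q-1}$. If $a_0$ is close to $\tau$, then $F$ is Lipschitz in $(t,x)$ on the times considered. For absolutely continuous $\Phi$,
\[
\frac{d}{dt}I^q[1_{t>a_0}\Phi]=k(t-a_0)\Phi(a_0)+I^q[1_{t>a_0}\dot\Phi].
\]
By iteration, the derivatives of all Picard iterates starting from $\psi$ are bounded by one function $C_0(t-a_0)^{q-1}$. The same then holds for $\bar x$, and the formula shows that $\bar x$ is $C^1$ near $\tau$. Take $[a,b]=[\tau-\ell,\tau+\ell]$, with $\dot{\bar x}_j\ge\gamma:=\frac12\dot x_j(\tau-)$ on it.

On the window, $\bar w=y-\eta-\bar x$ satisfies
\[
\bar w=h_a+I^q\big[\chi\bar r+[s_j]A_j(\bar x)\bar\theta\big],\qquad|\bar r|\le C_0(|\bar w|+\eps),
\]
where $\bar\theta=\chi(\tilde u_j-\bar u_j)/[s_j]\in[0,1]$. We have $\bar\theta=0$ where $y_j<-\eps$, and $\bar\theta=1$ where $y_j>\eps$. Gronwall's inequality gives $|\bar w|\le C\eps+C_0I^q\bar\theta$. Substituting this back,
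\begin{equation}\label{low}
y_j\ge\bar x_j-C\eps+I^q[c\,\bar\theta]-C_0I^{2q}\bar\theta,
\end{equation}
where $c$ is the $j$th component of $[s_j]A_j(\bar x)$, so that $|c(t)-d_{jj}|\le C_0|t-\tau|$.

Until $y_j$ first reaches $-\eps$ we have $\bar\theta=0$ and $|\bar w|\le C\eps$. Therefore $\bar\theta=0$ before a time $\tau'=\tau-C\eps$. Now let $t\ge\tau$ and let $\ell$ be small. If $d_{jj}>0$, the last two terms of \eqref{low} have a nonnegative sum, because $I^{2q}\bar\theta\le C_0\ell^qI^q\bar\theta$. If $d_{jj}=0$ and $q>1/2$, their sum is at least $-C_0(t-\tau')^{2q}\ge-\frac\gamma2(t-\tau')$. In both cases
\[
y_j(t)\ge\tfrac\gamma2(t-\tau)-C\eps\qquad\text{on }[\tau,b].
\]
The same argument with $y=x$ and $\eps=0$ gives $x_j>0$ on $(\tau,b]$.

It follows that $\theta_j$ in \eqref{dec} vanishes outside $G=[\tau-C\eps,\tau+C\eps]$. By Gronwall's inequality, $|w|\le C(\eps+I^q1_G)$ on $[a,b]$, and hence $I^q[|f|\chi]\le C(\eps+I^q1_G)$ on $[a,T]$. Since
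\[
I^q1_G(t)\le C\eps(\eps+|t-\tau|)^{q-1},
\]
we obtain \eqref{main} on the window and \eqref{mem} at $b$.

\emph{Step 4: covering.} By Step 3, crossing times are isolated. At an accumulation time $t$ of crossing times, some $j\in J(x(t))$ would have $d_{jj}\ge0$, so $x(t)$ would not be regular. Hence there are finitely many crossing times. Surround them by disjoint windows as in Step 3. By compactness, the rest of $[0,T]$ splits into finitely many windows as in Step 2. Induction over the windows proves \eqref{main}. Uniqueness follows because a solution is an $\eps$-solution for every $\eps>0$.
\end{proof}

\begin{remark}
The order $\eps^q$ is attained. For $D_*^qx=2+\sgn x$, $x_0=-1$, we have $x=-1+t^q/\Gamma(1+q)$ up to the crossing time $\tau$. With \eqref{cub}, $y-x=I^q[1+\tilde s(y)]\ge0$ on $[0,\tau]$. Hence $1+\tilde s(y)\ge1+\tilde s(-\eps/2)=5/16$ on $[\tau-c\eps,\tau]$ for some $c>0$, and $y(\tau)-x(\tau)\ge c'\eps^q$.
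\end{remark}

\begin{remark}\label{r3}
If $J(x(t))=\emptyset$ except at crossing times, the theorem also holds when the equations have different orders $q_i$, with $q=\min q_i$. Indeed, every kernel is at most $Ck$ on $(0,T]$, Step 2 needs only Lemma \ref{l1}(b) in each component, and the two operators in \eqref{low} become $I^{q_j}$ and $I^{q_j+q}$.
\end{remark}

\subsection{Exact error of the local and global approximations}

In this subsection $s_j=\sgn$ for all $j$, and $y_\eps$ is the trajectory obtained with \eqref{cub}, or with \eqref{sig} and $\eps=\delta\ln(1/\delta)$.

\begin{theorem}\label{t2}
(a) For all $A$ and $x_0$ there is a measurable $u:[0,T]\to S(x_0)$ such that, for $g(t,x)=-A(x)u(t)$, the solution $x\equiv x_0$ satisfies
\[
\limsup_{\eps\to0}\eps^{-1}\|y_\eps-x\|\ge\kappa(x_0).
\]
(b) If $A$ is constant and $g=g(t)$, then every solution satisfies $\limsup_{\eps\to0}\eps^{-1}\|y_\eps-x\|\le\kappa(0)$. By (a), this bound is attained.
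\end{theorem}

\begin{proof}
(b) Let $\kappa(0)<\infty$. By Remark \ref{r1}, $\tilde s(y_\eps)=\tilde u+o(\eps)$ uniformly, with $\tilde u$ as in Definition \ref{d1}. Put $\theta=(\tilde u-u)/2$ and $\omega=\sum_jd_jI^q\theta_j$. Then $y_\eps-x=\omega+o(\eps)$. The argument for \eqref{sign} gives \eqref{con} with $\phi=\eps+o(\eps)$, and Lemma \ref{l2} applies.

(a) We may assume $\kappa(x_0)>0$. Let $\mathcal U$ be the set of measurable maps $[0,T]\to S(x_0)$, which is complete in the $L^1$ metric. The solution $y_\eps[u]$ of the Lipschitz equation
\[
y=x_0+I^q[A(y)(\tilde s(y)-u)]
\]
depends continuously on $u\in\mathcal U$ in the supremum norm. So, for $0<\lambda<\kappa(x_0)$ and $i\in\mathbb N$, the set
\[
\mathcal U_{\lambda,i}=\{u:\ \|y_\eps[u]-x_0\|>\lambda\eps\text{ for some }\eps<1/i\}
\]
is open. By Baire's theorem, it suffices to show that it is dense.

Fix a small $b>0$. Lemma \ref{l2} gives $\phi<1$ and a bounded $\theta$ satisfying \eqref{con}, with $\max_{[0,b]}|\omega|>\lambda$. Put $\theta_j=0$ for $j\notin J(x_0)$. Let $\psi_j(y)=\tilde s(y_j)-\sgn x_{0,j}$ if $x_{0,j}\ne0$, and $\psi_j=0$ otherwise. Then $\psi=o(\eps)$ on a fixed neighborhood of $x_0$. On $[0,b]$, the solution of
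\[
y=x_0+I^q[A(y)(2\eps\theta+\psi(y))]
\]
therefore satisfies $y=x_0+O(\eps)$, and then $y=x_0+\eps\omega+o(\eps)$.

We claim that $u=\tilde s(y)-\psi(y)-2\eps\theta$ takes values in $S(x_0)$ for small $\eps$. This is clear for the components with $\theta_j=0$. Fix $\phi'\in(\phi,1)$. Where $\theta_j>0$ we have $y_j\ge-\phi'\eps$. Now $1+\tilde s(-\phi'\eps)$ is a positive constant for \eqref{cub}, and is at least $\delta^{\phi'}$ for \eqref{sig}. In both cases it exceeds $2\eps\|\theta\|_\infty$ for small $\eps$, so $|u_j|\le1$. The case $\theta_j<0$ is symmetric.

Hence $y=y_\eps[u]$ on $[0,b]$. Any element of $\mathcal U$, changed to $u$ on $[0,b]$, thus belongs to $\mathcal U_{\lambda,i}$. Since $b$ is arbitrary, $\mathcal U_{\lambda,i}$ is dense.
\end{proof}

Theorems \ref{t1} and \ref{t2}(a) give the following criterion.

\begin{corollary}\label{c1}
Let $A$ be constant, or let the jump vectors be linearly independent at every point. Fix any $q\in(0,1]$. Then $\|y_\eps-x\|=O(\eps)$ for all $g$, all $x_0$ and all solutions $x$ if and only if $\kappa(\xi)<\infty$ for every $\xi$. For constant $A$, this condition reduces to $\kappa(0)<\infty$.
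\end{corollary}

\subsection{Approximation of lower order}

Call a real matrix $B$ \emph{$\alpha$-sectorial} if $z^*Bz\ne0$ and $|\arg z^*Bz|<\alpha$ for every complex vector $z\ne0$. Principal submatrices inherit this property.

\begin{theorem}\label{t3}
Let $0<q<1$ and $\alpha_q=(1-q)\pi/2$.

(a) Let $x$ be a solution such that $B(x(t))$ is $\alpha_q$-sectorial whenever $J(x(t))\ne\emptyset$. Then $x$ is the only solution, and $\|y-x\|\le C\eps^{q/(1+q)}$ for all $\eps$-solutions $y$, $0<\eps\le1$.

(b) For every $\alpha>\alpha_q$ and $N\in\mathbb N$, there are $n$, a constant $\alpha$-sectorial matrix $B$ and $g\in C^N([0,1],\R^n)$ such that $D_*^qx=g(t)-B\sgn(x)$, $x(0)=0$, has two solutions. In particular, no error bound tending to zero holds for this system.

(c) There is a constant $\alpha_q$-sectorial matrix $B$ such that $\kappa(0)=\infty$ for $A=-B$, $s_j=\sgn$. For this matrix the approximations always converge, but not always with first order.
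\end{theorem}

Part (a) uses positivity of the kernel in Fourier variables, as in \cite{sw}. Earlier examples of non-uniqueness, for complementarity problems, concern order $1$ \cite{bek} and orders between $1$ and $2$ \cite{ste}.

\begin{proof}
(a) Here vectors carry the Euclidean norm. For bounded $f$ with compact support, put $\|f\|_*^2=\frac1{2\pi}\int|\zeta|^{-q}|\hat f(\zeta)|^2d\zeta$. Since $\hat k(\zeta)=|\zeta|^{-q}e^{-i\frac{q\pi}2\sgn\zeta}$, Plancherel's theorem gives
\begin{equation}\label{pos}
\Big|\int f_1\cdot I^qf_2\Big|\le\|f_1\|_*\|f_2\|_*,\qquad\int\theta\cdot BI^q\theta\ge c_B\|\theta\|_*^2,
\end{equation}
with $c_B>0$ if $B$ is $\alpha_q$-sectorial. Hardy's inequality \cite{her} states that
\[
\int|t-t_0|^{-q}|\psi|^2dt\le C\int|\zeta|^q|\hat\psi|^2d\zeta=:C\|\psi\|_{\dot H^{q/2}}^2 .
\]
Using duality twice, together with \eqref{pos}, we get
\begin{equation}\label{har}
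\|f\|_*^2\le C\int|t-t_0|^q|f|^2dt,\qquad\int|t-t_0|^{-q}|I^qf|^2dt\le C\|f\|_*^2 .
\end{equation}

Two further estimates are needed. First, let $|f|\le C_0$ and $H=|I^qf(t_0)|$. By H\"older continuity, $|I^qf|\ge H/2$ for $|t-t_0|\le cH^{1/q}$. So \eqref{har} gives
\begin{equation}\label{sup}
\sup|I^qf|^{(1+q)/q}\le C\|f\|_*^2 .
\end{equation}
Second, let $m$ be $q$-H\"older with $m(\tau)=0$, and let $\theta$ vanish outside $[\tau-\ell,\tau+\ell]$. Then
\begin{equation}\label{mul}
\|m\theta\|_*\le C_0\ell^q\|\theta\|_* .
\end{equation}
To see this, continue $m$ by its end values outside that interval. Then $|m|\le C_0\ell^q$ and
\[
\int\frac{|m(t)-m(\sigma)|^2}{|t-\sigma|^{1+q}}\,d\sigma\le C_0\ell^{2q}|t-\tau|^{-q}.
\]
The double-integral formula for the $\dot H^{q/2}$ norm and Hardy's inequality show that multiplication by $m$ has norm at most $C_0\ell^q$ on $\dot H^{q/2}$. Duality gives \eqref{mul}.

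Now return to the windows in the proof of Theorem \ref{t1}, with \eqref{mem} replaced by
\[
F_a:=\|f1_{[0,a]}\|_*\le C\sqrt\eps .
\]
By \eqref{sup}, $w(a)\to0$ as $\eps\to0$, so \eqref{dec} and \eqref{sign} remain valid. Write $f\chi=\sum_jd_j\theta_j+\rho$. By \eqref{har} and \eqref{mul},
\[
\|\rho\|_*\le C_0\eps+C_0\ell^q\big(F_a+\|f\chi\|_*+\|\theta\|_*\big),\qquad\|f\chi\|_*\le C_0\|\theta\|_*+\|\rho\|_* .
\]
For small $\ell$ it follows that $\|\rho\|_*\le C_0(\eps+F_a+\ell^q\|\theta\|_*)$. Insert $w=I^q[f1_{[0,a]}+\sum_jd_j\theta_j+\rho]$ into \eqref{sign}, sum over $j$ and integrate. With $B=B(x(\tau))$, \eqref{pos} gives
\[
c_B\|\theta\|_*^2\le C_0\eps+\|\theta\|_*(F_a+\|\rho\|_*).
\]
For small $\ell$ we conclude that $\|\theta\|_*\le C\sqrt\eps$, and so $F_b\le C\sqrt\eps$. Finitely many windows cover $[0,T]$, and \eqref{sup} finishes the proof.

\smallskip
(b) Fix $\beta$ with $\alpha_q<\beta<\min(\alpha,\pi/2)$, and put $\gamma=N+1$. For $\nu>0$ and smooth $2\pi$-periodic $V$,
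\[
I^q[t^\gamma V(\nu\ln t+c)]=t^{\gamma+q}(RV)(\nu\ln t+c),
\]
where $R$ multiplies the $l$th Fourier coefficient by
\[
\rho_l=\frac{\Gamma(\gamma+1+il\nu)}{\Gamma(\gamma+1+q+il\nu)}\ne0 .
\]
By Stirling's formula, $\rho_l\sim(il\nu)^{-q}$ as $|l|\nu\to\infty$. Thus $R$ is a bijection of the real smooth periodic functions. Since $\pi/2<\beta+q\pi/2<\pi$, we can fix $\nu$ and $\sigma_0\in(0,\pi/2)$ such that $\operatorname{Re}(\rho_1e^{i(\sigma-\beta)})<0$ for $|\sigma|\le2\sigma_0$. Let $V\not\equiv0$ be even, with values in $[0,1]$ and support in $[-\sigma_0,\sigma_0]$ modulo $2\pi$. Its first Fourier coefficient $\hat V_1$ is positive.

For $n\ge3$ put $c_j=2\pi j/n$ and
\[
B_{jl}=\frac2n\cos(c_j-c_l-\beta)+\frac1n\delta_{jl},\qquad v_j(t)=t^\gamma V(\nu\ln t+c_j).
\]
The matrix $B$ is circulant, hence normal, with eigenvalues $1/n$ and $1/n+e^{\pm i\beta}$. So it is $\alpha$-sectorial. Moreover, $-(BI^qv)_j=t^{\gamma+q}W(\nu\ln t+c_j)$, where
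\[
W(\sigma)=-\frac2n\sum_{l=1}^n\cos(c_l+\beta)\,RV(\sigma+c_l)-\frac1nRV(\sigma).
\]
As $n\to\infty$, these Riemann sums tend uniformly to $-2\hat V_1\operatorname{Re}(\rho_1e^{i(\sigma-\beta)})$. Fix $n$ such that $W>0$ on $[-2\sigma_0,2\sigma_0]$. Then there is a smooth periodic $X\ge0$ which vanishes on $[-\sigma_0,\sigma_0]$ and satisfies $X+W\ge0$. With $\mathbf 1=(1,\dots,1)^T$, put
\[
\mu_j(t)=t^\gamma(R^{-1}X)(\nu\ln t+c_j),\qquad g=\mu+B(\mathbf1-v)\in C^N([0,1],\R^n).
\]
The function $x=I^q[g-B(\mathbf1-v)]$ has components $t^{\gamma+q}X(\nu\ln t+c_j)\ge0$, which vanish where $v_j\ne0$. Hence $\mathbf1-v\in S(x)$. The function $x'=I^q[g-B\mathbf1]$ has components $t^{\gamma+q}(X+W)(\nu\ln t+c_j)\ge0$, so $\mathbf1\in S(x')$. Thus $x$ and $x'$ are solutions, and they differ because $W\not\equiv0$.

\smallskip
(c) Apply (b) with an order $q'\in(q,1)$ and with $\alpha=\alpha_q>\alpha_{q'}$. If the resulting matrix had $\kappa(0)<\infty$, all points would be regular, and Theorem \ref{t1} would give uniqueness at order $q'$. So $\kappa(0)=\infty$. The last assertion follows from (a) and Theorem \ref{t2}(a).
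\end{proof}

\section{Test systems}\label{s3}

The following applications are analytic. They hold on any compact interval on which the solution exists.

\begin{enumerate}
\item \emph{Chen and Chua systems.} The Chen system of \cite{dan} is
\begin{align*}
D_*^{q_1}x_1&=1.18(x_2-x_1),\\
D_*^{q_2}x_2&=(5.82-x_3)\sgn x_1+0.7x_2,\\
D_*^{q_3}x_3&=x_1\sgn x_2-0.168x_3 .
\end{align*}
It has $d_{11}=d_{22}=0$. Let $\min q_i>1/2$. Suppose that a solution starts and ends off the planes $x_1=0$ and $x_2=0$, and meets them one at a time with nonzero incoming normal velocity. By Remark \ref{r3}, it is unique and satisfies \eqref{main}. The Chua system of \cite{dan} has the single term $3.857\sgn x_1$, in its first equation. There $d_{11}>0$, and the same conclusion holds for all orders.

\item \emph{Dry friction.} If $J(\xi)=\{j\}$ and $d_{jj}<0$, then $\mathcal O=\{0,\pm d_j/d_{jj}\}$, so $\xi$ is regular. This applies to
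\[
D_*^qx_1=x_2,\qquad D_*^qx_2=g_2(t,x)-\varphi(x)\sgn x_2,\qquad\varphi>0,
\]
which includes the Duffing oscillator of \cite{dan}, and also to the scalar test equation of that paper. All solutions are unique and the uniform error is $O(\eps)$, whatever the pattern of sticking and slipping.

\item \emph{Several switching planes.} Let $d_{jj}<0$ for $j\in J$, and write $p=\sum_iz_id_i/|d_{ii}|$. The map $P_j^\pm$ changes only $z_j$, according to
\[
z_j\mapsto\mp1+\sum_{i\ne j}z_i\,d_{ji}/|d_{ii}| .
\]
Put $Q_{ji}=|d_{ji}/d_{ii}|$ for $i\ne j$, and $Q_{jj}=0$. If the spectral radius of $Q$ is less than $1$, then the $d_j$ are independent and the box $|z_j|\le((\mathrm{Id}-Q)^{-1}\mathbf1)_j$ is invariant. So the point is regular.

For two planes with independent jumps, this condition reads $|d_{12}d_{21}|<d_{11}d_{22}$, and it is also necessary. Indeed, alternating projections with suitable signs give $|z_j|=1+Q_{ji}|z_i|$ at each step, which is unbounded if $Q_{12}Q_{21}\ge1$.

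The point is also regular if $B(\xi)$ is symmetric and positive definite. In the basis $(d_j)$, the maps $P_j^\pm$ are then orthogonal projections for the inner product given by $B(\xi)$. Every sequence of successive orthogonal projections onto finitely many affine hyperplanes is bounded \cite{adw}. If $\mathcal O$ were unbounded, the orbit of every point would be unbounded by nonexpansiveness, and concatenation would give an unbounded sequence.

Finally, consider \eqref{rot}. For $\lambda\ge1$ we have just seen that $\kappa(0)=\infty$. For $\lambda<1$ we have $\sup|z_j|=1/(1-\lambda)$, and after applying $P_1^\pm$ we have $p_2=\pm\lambda-(1+\lambda^2)z_2$. By symmetry,
\[
\kappa(0)=\lambda+\frac{1+\lambda^2}{1-\lambda}=\frac{1+\lambda}{1-\lambda}.
\]
The numerical range of $-A$ is the segment joining $1\pm i\lambda$, so $B(0)$ is $\alpha_q$-sectorial exactly when $\lambda<\cot(q\pi/2)$.
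\end{enumerate}

\section{Conclusion and discussions}

The approximation of vector fields in \cite{dan} has been strengthened to an approximation of trajectories, with sharp rates. First-order accuracy is governed by the number $\kappa$, which is independent of $q$. For $q<1$ there is also a sector of matrices, of optimal half-angle $(1-q)\pi/2$, in which the trajectories converge even when $\kappa$ is infinite.

Theorem \ref{t2} settles the worst-case comparison of the two approximations for constant $A\ne0$, $g=g(t)$ and finite $\kappa(0)$. The cubic of width $3\delta$ and the sigmoid with parameter $\delta$ have the same maximal slope. Their worst errors are asymptotically $3\kappa(0)\delta$ and $\kappa(0)\delta\ln(1/\delta)$, so the local approximation is better by a logarithmic factor.

Some limitations remain. The constants depend on $T$, so nothing is asserted about attractors. Transversality is a hypothesis on the solution, and tangential contacts with non-attracting planes are not covered. The forcing in Theorem \ref{t2}(a) is only measurable in time. We do not claim that the exponent $q/(1+q)$ in Theorem \ref{t3} is optimal.

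\end{document}
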